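\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\def\qed{\rule{2mm}{2mm}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\ao}[1]{\alpha^{\circ}_{#1}}

\begin{document}

\title{Optimal Critical Values for False Discovery Rate Control in Fixed Sequence Testing with Several Acceptances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed sequence procedure tests $m$ hypotheses in a given order and stops at the $k$th acceptance. Lynch, Guo, Sarkar and Finner (2017) found critical constants with which it controls the false discovery rate (FDR) under arbitrary dependence. They proved optimality for $k=1$ and left the case $k>1$ open. We settle this case: none of their constants can be increased, except those of size at least $1-\alpha+\alpha/k$, which can all be replaced by one. Their procedure can nevertheless be uniformly improved, by a factor approaching $k$, with no assumption on the dependence. The critical values of the new procedure depend on the number $b$ of acceptances left unused after an initial segment of tests. If this segment consists of the first $k$ tests, the gain tends to $b-1/2-\cdots-1/b$, and we show that this factor is the best possible. With a longer segment, the procedure asymptotically matches every competitor whose critical values are at least $\alpha/k$, depend only on the position and the number of rejections, and do not decrease after a rejection. For streams of unknown length we give a second procedure, which gains a factor of up to $(k+1)/2$ and is exactly unimprovable when $\alpha(k+3)<4$.
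\end{abstract}

\noindent AMS subject classification: Primary 62J15

\noindent KEY WORDS: Arbitrary dependence, false discovery rate, fixed sequence, least favorable configuration, multiple testing, uniform improvement.

\section{Introduction}

Hypotheses often come with an order, which may reflect clinical priority, the findings of an earlier study, or the times at which data arrive. The classical way to use this order is to test each hypothesis at level $\alpha$ until one is accepted (Maurer et al., 1995). A single misplaced hypothesis then ends the analysis. Hommel and Kropf (2005) therefore allowed testing to go on until the $k$th acceptance, and kept control of the familywise error rate (FWER) by lowering the level to $\alpha/k$.

Lynch et al.\ (2017) developed the corresponding theory for the false discovery rate (FDR) of Benjamini and Hochberg (1995). By their Theorem 4.1, the procedure that stops at the $k$th acceptance controls the FDR under arbitrary dependence if its critical constants are
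\begin{equation}\label{OLD}
\ao{i}=\frac{\alpha}{k}\quad (i\le k),\qquad
\ao{i}=\frac{\alpha}{k}\cdot\frac{m-k+1}{m-i+1}\quad (k<i\le m).
\end{equation}
Their Theorem 3.1 shows that these constants cannot be increased when $k=1$, and they note that they could not prove the same for $k>1$. The question matters because (\ref{OLD}) carries the factor $1/k$ along the whole sequence, however many discoveries have been made.

Related work has gone in several directions. Lynch and Guo (2016) and Ramdas et al.\ (2019) treat trees and directed acyclic graphs, where an acceptance blocks all descendants. The ordered procedures of Barber and Cand\`es (2015) and G'Sell et al.\ (2016) rely on independence assumptions. Online procedures for arbitrarily dependent $p$-values spread the level over the entire sequence; see Javanmard and Montanari (2015) and the improvements of Xu et al.\ (2026). Closest to our setting, Grandhi et al.\ (2026) sharpen the independence procedure of Lynch et al.\ with $k=m$, and give a fallback procedure that needs a harmonic correction under arbitrary dependence. To our knowledge, (\ref{OLD}) has remained the best available rule for $k$ acceptances under arbitrary dependence.

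We first answer the question of Lynch et al.\ for all $m$, $k$ and $\alpha$. Apart from constants that are already close to one, none of the constants (\ref{OLD}) can be increased. The least favorable configuration, however, spends $k-1$ acceptances on the first $k-1$ tests, and the analyst can see whether this has happened. This suggests letting the critical values depend on earlier decisions, as Qiu et al.\ (2015) did for the FWER and Lynch et al.\ did under independence.

Our main result is that this can remove nearly all of the factor $1/k$, still under arbitrary dependence. We give an explicit procedure that makes every rejection made with (\ref{OLD}). If $b$ of the first $k$ hypotheses are rejected, its critical values, away from the two ends of a long sequence, are larger than (\ref{OLD}) by a factor close to
\[
b-\frac12-\frac13-\cdots-\frac1b .
\]
A matching upper bound shows that this factor, including its harmonic term, is optimal. If the unused acceptances are counted somewhat later, the factor approaches their number.

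Section 2 fixes the notation. Section 3 treats critical constants, and Section 4 presents the new procedure and its optimality. Section 5 deals with streams of unknown length, and Section 6 indicates what is left open. The remaining proofs are in the Appendix.

\section{Preliminaries}

Let $H_1,\ldots,H_m$ be null hypotheses in a predetermined order, with $p$-values $P_1,\ldots,P_m$, and let $I_0$ index the true ones. Our only distributional assumption is
\begin{equation}\label{UNIF}
\Pr(P_i\le p)\le p\qquad\text{for } p\ge 0,\ i\in I_0 .
\end{equation}
If a procedure makes $R$ rejections, $V$ of them false, we put $Q=V/\max(R,1)$ and $\FDR=E(Q)$. Control under arbitrary dependence means that $\FDR\le\alpha$ for every $I_0$ and every joint distribution satisfying (\ref{UNIF}). Throughout, $0<\alpha<1$ and $1\le k\le m$.

\begin{definition}\label{DEF} \rm (Adaptive fixed sequence method with $k$ acceptances)
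The \emph{history} at position $i$ is the set $A\subseteq\{1,\ldots,i-1\}$ of indices accepted so far. If $|A|=k$, testing stops. Otherwise $H_i$ is rejected if $P_i\le\alpha_i(A)$ and accepted if not, where the critical values $\alpha_i(A)\ge0$ are given in advance. The method is \emph{regular} if $\alpha_{i+1}(A)\ge\alpha_i(A)$ always, that is, if a rejection never lowers the critical value.
\end{definition}

Regularity extends the usual requirement that critical constants be non-decreasing. We disregard histories that cannot occur. Every other history $A$ is produced by $p$-values equal to $1$ on $A$ and $0$ elsewhere. Write
\[
n=m-k+1,\qquad \rho_i=\max(1,\,i-k+1),\qquad \gamma_i=\min\Big(1,\frac{m-i+1}{n}\Big),
\]
so that $\ao{i}=\alpha/(k\gamma_i)$. Part (iii) of the following lemma is the observation behind Theorem 4.1 of Lynch et al.

\begin{lemma}\label{BASIC}
For a method as in Definition \ref{DEF}, suppose that $V>0$. Let $U$ and $l$ be the positions of the first and the last false rejection.
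\begin{itemize}
\item[(i)] $Q\le V/\rho_l$.
\item[(ii)] If $k\le u\le l$ and there are $v$ false rejections among $H_1,\ldots,H_u$, then $Q\le(v+m-u)/n$.
\item[(iii)] $Q\le\gamma_U$, and $H_U$ is one of the first $k$ true null hypotheses.
\end{itemize}
\end{lemma}

Proof. At most $k-1$ acceptances precede $l$. This gives $R\ge\rho_l$, hence (i), and also the last assertion of (iii). In (ii), note that $n=\rho_u+m-u$, so the bound is trivial if $v\ge\rho_u$. Otherwise
\[
Q\le\frac{v+l-u}{\rho_u+l-u}\le\frac{v+m-u}{\rho_u+m-u}.
\]
The bound in (iii) is trivial if $U\le k$, and otherwise is (ii) with $u=U$. \qed

\section{Procedures with Fixed Critical Constants}

Put $\kappa=1-(k-1)\alpha/k$, and let $\alpha_i^*=\ao{i}$ if $\ao{i}<\kappa$ and $\alpha_i^*=1$ otherwise.

\begin{theorem}\label{CONST}
Consider fixed sequence methods with $k$ acceptances whose critical values do not depend on the history.
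\begin{itemize}
\item[(i)] The constants $\alpha_i^*$ control the FDR at level $\alpha$ under arbitrary dependence.
\item[(ii)] No other sequence with $\alpha_i^*\le\alpha_i\le1$ for all $i$ does so.
\end{itemize}
\end{theorem}

The configuration needed for part (ii) will be used again in Section 4, so we state it for adaptive methods. It is constructed in the Appendix.

\begin{lemma}\label{LFC}
Consider an adaptive method whose critical values are all at least $\alpha/k$. Let $A$ be a history at position $i$ with $|A|<k$, and let $A'\subseteq A$. Let $0<t\le\kappa$ satisfy $t\le\alpha_l(A)$ for all $l\ge i$. Suppose that the critical values are less than one at all positions $l<i$ with $l\le\max(A'\cup\{k\})+1$. Then there is a configuration satisfying (\ref{UNIF}) for which
\[
\FDR\ge\frac{\alpha}{k}\sum_{j\in A'}\frac1{\rho_j}+t\,\frac{m-i+1}{m-|A|}.
\]
\end{lemma}

Proof of Theorem \ref{CONST}. (i) Let $\delta=\alpha/(k\kappa)<1$, so that $\ao{j}<\kappa$ exactly when $\gamma_j>\delta$. Among the indices of the first $k$ true null hypotheses (all of them, if there are fewer), let $T$ consist of those with $\gamma_j>\delta$. Put
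\[
Z=\sum_{j\in T}\gamma_j\ind{P_j\le\ao{j}},\qquad\text{so that}\quad E(Z)\le |T|\alpha/k .
\]
If $|T|=k$, Lemma \ref{BASIC}(iii) gives $Q\le Z$. If $|T|<k$, it gives $Q\le\delta+(1-\delta)Z$, and then $\FDR\le\delta+(1-\delta)(1-\kappa)=\alpha$.

(ii) Let $i$ be the first index with $\alpha_i>\alpha_i^*$. Then $\alpha_i^*=\ao{i}<\kappa$, and all earlier constants are less than one.

Suppose that $i\le k$, and let all hypotheses be true. Take disjoint events $E_1,\ldots,E_k$, each of probability $\alpha/k$, except that $\Pr(E_i)=\alpha/k+\eta$ for a small $\eta>0$. Put $P_j=\Pr(E_j)$ on $E_j$, and let the $p$-values equal one in all other cases. Then $\FDR\ge\alpha+\eta$.

Suppose that $i>k$. Put $t=\min(\alpha_i,\alpha^*_{i+1},\kappa)$, where $\alpha^*_{m+1}=1$. Then $t>\ao{i}$, and Lemma \ref{LFC} with $A=A'=\{1,\ldots,k-1\}$ gives $\FDR\ge(k-1)\alpha/k+t\gamma_i>\alpha$. \qed

\begin{remark}\rm
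For $k=1$, Lynch et al.\ showed that optimality persists under the PRDS condition of Benjamini and Yekutieli (2001). This condition says that $E\{f(P_1,\ldots,P_m)\mid P_j=p\}$ is non-decreasing in $p$ for $j\in I_0$ and bounded non-decreasing $f$. For $k>1$ optimality does not persist. Let $\varepsilon=1-(1-\alpha)^{1/k}>\alpha/k$, use the constants $\varepsilon/\gamma_j$, and put $Z_j=\gamma_j\ind{P_j\le\varepsilon/\gamma_j}$. By Lemma \ref{BASIC}(iii), $Q\le1-\prod_j(1-Z_j)$, the product being over the first $k$ true null hypotheses. Each factor is non-negative and non-decreasing in $P_j$. Conditioning on one $P_j$ at a time and applying Chebyshev's association inequality gives $\FDR\le1-(1-\varepsilon)^k=\alpha$.
\end{remark}

\section{Procedures that Adapt to the Unused Acceptances}

\subsection{A uniform improvement under arbitrary dependence}

Fix an integer $h$ with $k\le h\le m$, the length of the initial segment. The simplest choice is $h=k$. For $b=1,\ldots,k$, let
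\begin{equation}\label{GB}
G_b=b-\sum_{s=1}^{b-1}\frac1{h-k+1+s}=1+\sum_{s=1}^{b-1}\Big(1-\frac1{\rho_{h+s}}\Big).
\end{equation}
For $y\ge0$ and $G\ge1$, define
\[
\tau(y,G)=\frac{\sqrt G}{\sqrt G+\sqrt y},\qquad
D(y,G)=\begin{cases}
y+1 & \text{if } (G-1)y\le1,\\[2pt]
(\sqrt y+\sqrt{G-1})^2/G & \text{otherwise,}
\end{cases}
\]
and for $i>h$ put
\begin{equation}\label{XI}
x_i(b)=\min\Big\{1+(i-k)\,\tau(m-i,G_b),\ \frac{m-k+1}{D(m-i,G_b)}\Big\}.
\end{equation}

\begin{definition}\label{PROC}\rm (Two-stage fixed sequence method) Testing stops at the $k$th acceptance, counted over both stages.
\begin{enumerate}
\item Test $H_1,\ldots,H_h$ with the constants $\ao{i}$. Let $b$ be $k$ minus the number of acceptances among them.
\item If $b\ge1$, test $H_i$, $i>h$, with the critical value $\widehat\alpha_i(b)=\alpha x_i(b)/k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{MAIN}
The following hold for all $k\le h\le m$.
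\begin{itemize}
\item[(i)] The two-stage method controls the FDR at level $\alpha$ under arbitrary dependence.
\item[(ii)] $\widehat\alpha_i(b)\ge\ao{i}$, with strict inequality if $(G_b-1)(m-i)>1$. In particular, the method rejects every hypothesis that is rejected with the constants (\ref{OLD}).
\item[(iii)] If $h<i<m$ and $i-k\ge\sqrt{G_b(m-i)}$, then
\[
\widehat\alpha_i(b)\ge G_b\,\ao{i}\,\Big(1+\sqrt{\frac{G_b}{m-i}}\,\Big)^{-2}.
\]
\end{itemize}
\end{theorem}

We shall bound $Q$ by a sum of functions of single true null $p$-values, chosen according to $I_0$. After division by $\alpha$, such a bound is a local e-value in the sense of Xu et al.\ (2025). The argument of Lynch et al.\ gives a share $\alpha/k$ of the level to each of the first $k$ true null hypotheses. We give smaller shares to a longer run of them, and use the fact that the procedure cannot get past this run without rejecting most of it. The shares are built from the quantities in the next lemma, whose proof is in the Appendix.

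\begin{lemma}\label{CALC}
Fix $G\ge1$ and put $g=G-1$. Let $t(y)=1$ if $gy\le1$, and $t(y)=G/(g+\sqrt{gy})$ otherwise. Let $B(y)=G-g\,t(y)$ and $\sigma(y)=y/B(y)$. Then $t$ is non-increasing, $\tau(y,G)\le t(y)\le1$, $0\le\sigma(y+1)-\sigma(y)\le1$, and
\begin{equation}\label{DMIN}
D(y,G)=\sigma(y)+\frac1{t(y)}=\min_{0<z\le1}\Big\{\frac{y}{1+(G-1)(1-z)}+\frac1z\Big\}.
\end{equation}
\end{lemma}

Proof of Theorem \ref{MAIN}(i). By (\ref{DMIN}), $D$ is non-increasing in $G$, while $\tau$ is non-decreasing in $G$. Hence $x_i(b)$ is non-decreasing in $b$.

Let $T=I_0\cap\{1,\ldots,h\}$ and $N=I_0\setminus T$. If $|T|\ge k$, Lemma \ref{BASIC}(iii) bounds $Q$ by the sum of $\gamma_j\ind{P_j\le\ao{j}}$ over the first $k$ elements of $T$, and $\FDR\le\alpha$ follows. So assume that $K=k-|T|\ge1$. Note that $K$ is not random.

\emph{Step 1: the weights.} Apply Lemma \ref{CALC} with $G=G_K$, and write $t_i$, $B_i$, $\sigma_i$ for the values at $y=m-i$. Thus $t_i$ is non-decreasing and $\sigma_i$ is non-increasing in $i$. For $i>h$ define
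\[
c_i=\frac{1+(i-k)t_i}{\rho_i}=1-\Big(1-\frac1{\rho_i}\Big)(1-t_i),\qquad w_i=\frac{c_i}{x_i(K)}.
\]
Then $t_i\le c_i\le1$. By (\ref{XI}) and Lemma \ref{CALC}, $x_i(K)\le c_i\rho_i$ and $x_i(K)\le n/(\sigma_i+1/t_i)$. Therefore
\begin{equation}\label{W}
w_i\ge\frac1{\rho_i}\qquad\text{and}\qquad nw_i\ge1+c_i\sigma_i .
\end{equation}
We also have
\begin{equation}\label{SKIP}
K-\sum_{j\in M}c_j\ge B_i\qquad\text{if } M\subseteq\{h+1,\ldots,i\}\text{ and }|M|\le K-1 .
\end{equation}
Indeed, the $s$th smallest element $j$ of $M$ satisfies $1-c_j\ge(1-1/\rho_{h+s})(1-t_i)$. The left side of (\ref{SKIP}) equals $1+\sum_{j\in M}(1-c_j)+(K-1-|M|)$, which by (\ref{GB}) is at least $1+(G_K-1)(1-t_i)=B_i$.

We cut the shares $c_i$ off when their total over $N$ reaches $K$. For $i\in N$, define $\phi_i\in[0,1]$ by
\[
\phi_ic_i=\min\Big\{c_i,\ \Big(K-\sum_{j\in N,\,j<i}c_j\Big)^+\Big\},
\]
so that $\sum_{i\in N}\phi_ic_i\le K$. We claim that
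\begin{equation}\label{KEY}
Q\le\sum_{j\in T}\gamma_j\ind{P_j\le\ao{j}}+\sum_{j\in N}\phi_jw_j\ind{P_j\le\alpha x_j(K)/k}.
\end{equation}
By (\ref{UNIF}), this gives $\FDR\le(\alpha/k)(|T|+\sum_{j\in N}\phi_jc_j)\le\alpha$, as required.

\emph{Step 2: reduction of (\ref{KEY}).} If $V=0$ there is nothing to prove. If a hypothesis indexed by $T$ is rejected, Lemma \ref{BASIC}(iii) applies. In the remaining case, the set $F$ of positions of false rejections is a non-empty subset of $N$, and all of $T$ is accepted. Then $b\le K$, so $P_j\le\alpha x_j(K)/k$ for all $j\in F$. It is therefore enough to show that
\[
Q\le W:=\sum_{j\in F}\phi_jw_j .
\]
Let $l=\max F$. If $\phi_l=1$, then $\phi_j=1$ for all $j\in F$, and (\ref{W}) and Lemma \ref{BASIC}(i) give $W\ge V/\rho_l\ge Q$.

\emph{Step 3: the case $\phi_l<1$.} Let $u\le l$ be the first element of $N$ with $\phi_u<1$. Then $\sum_{j\in N,\,j\le u}\phi_jc_j=K$. Since $c_j\le1\le K$, $u$ is not the first element of $N$, so $u-1>h$. Put
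\[
M=\{j\in N\setminus F: j\le u\},\qquad v=|\{j\in F:j\le u\}|,\qquad C=\sum_{j\in F,\,j<u}c_j .
\]
All of $T\cup M$ is accepted before position $l$, so $|M|\le K-1$. By Lemma \ref{BASIC}(ii), it suffices to prove that $nW\ge v+m-u$.

If $u\notin F$, then $C=K-\sum_{j\in M}\phi_jc_j\ge B_u$ by (\ref{SKIP}). From (\ref{W}),
\[
nW\ge v+\sigma_uC\ge v+\sigma_uB_u=v+m-u .
\]
If $u\in F$, then $M\subseteq\{h+1,\ldots,u-1\}$, and (\ref{SKIP}) gives $C+\phi_uc_u\ge B_{u-1}$. From (\ref{W}),
\begin{align*}
nW&\ge v-1+\sigma_{u-1}C+\phi_u(1+c_u\sigma_u)\\
&\ge v-1+\sigma_{u-1}B_{u-1}+\phi_u\{1-c_u(\sigma_{u-1}-\sigma_u)\}\ \ge\ v+m-u .
\end{align*}
The last inequality holds because $\sigma_{u-1}B_{u-1}=m-u+1$, $c_u\le1$ and $\sigma_{u-1}-\sigma_u\le1$. This proves (\ref{KEY}).

Parts (ii) and (iii) are proved in the Appendix. \qed

\begin{remark}\rm
Table \ref{TAB} shows that the gain is already substantial for moderate $m$. For long sequences, take $h=k+\lceil\sqrt{km}\,\rceil$ and suppose that the first stage has no acceptance. If $k/(m-i)\to0$, Theorem \ref{MAIN}(iii) gives $\widehat\alpha_i(k)\ge(1-o(1))\,m\alpha/(m-i+1)$. The method then tests at essentially the optimal constants for $k=1$, although it stops only at the $k$th acceptance.
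\end{remark}

\begin{table}[t]
\centering
\caption{Critical values for $m=100$, $k=h=10$ and $\alpha=0.05$.}\label{TAB}
\vspace{5pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $i=15$ & $i=20$ & $i=30$ & $i=50$ & $i=80$\\ \hline
Constants (\ref{OLD}) & 0.0053 & 0.0056 & 0.0064 & 0.0089 & 0.0217\\ \hline
Two-stage, $b=5$ & 0.0093 & 0.0139 & 0.0169 & 0.0222 & 0.0451\\ \hline
Two-stage, $b=10$ & 0.0109 & 0.0171 & 0.0302 & 0.0388 & 0.0722\\ \hline
\end{tabular}
\end{table}

\subsection{Optimality of the gain}

Call a regular adaptive method a \emph{competitor} if it controls the FDR at level $\alpha$ under arbitrary dependence and its critical values are at least $\alpha/k$. This covers every valid regular method whose critical values are at least (\ref{OLD}), and a competitor may use the whole history. We write $\overline\alpha_i(A)=\min\{\alpha_i(A),1-\alpha\}$; the truncation affects only critical values close to one.

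\begin{theorem}\label{OPT}
Suppose that $h+k\le(1-\alpha)m$, and let $1\le b\le k$. Every competitor has the following properties.
\begin{itemize}
\item[(i)] For every $i\ge h+b$, there is a history $A$ with $|A|<k$ and exactly $k-b$ acceptances among the first $h$ tests such that
\[
\overline\alpha_i(A)\le G_b\,\ao{i}.
\]
\item[(ii)] For every $i>k$ and every history $A$ with $|A|<k$ and exactly $k-b$ acceptances among the first $k$ tests,
\[
\overline\alpha_i(A)\le\frac{m}{m-k+1}\,b\,\ao{i}.
\]
\end{itemize}
\end{theorem}

Proof. All critical values at positions $l\le(1-\alpha)m$ are less than one. For suppose that $\alpha_l(A)\ge1$. Let $H_1,\ldots,H_{l-1}$ be false, with $p$-values producing $A$, and let the other hypotheses be true, with $p$-values equal to one. By regularity the latter are all rejected, so $\FDR\ge(m-l+1)/m>\alpha$, a contradiction.

We may therefore apply Lemma \ref{LFC} with $t=\overline\alpha_i(A)$ in both parts. For (i), take
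\[
A=A'=\{1,\ldots,k-b\}\cup\{h+1,\ldots,h+b-1\}.
\]
This history can occur, $|A|=k-1$, and $\sum_{j\in A}1/\rho_j=k-G_b$. The lemma gives $t\gamma_i\le G_b\alpha/k$. For (ii), take $A'=A\cap\{1,\ldots,k\}$. The lemma gives $t(m-i+1)/m\le b\alpha/k$. \qed

\vskip 5pt
Theorems \ref{MAIN}(iii) and \ref{OPT}(i) together identify $G_b$ as the largest limiting gain that can be guaranteed when $b$ acceptances are unused after $h$ tests. Theorem \ref{OPT}(ii) gives a comparison that holds history by history.

\begin{corollary}\label{COR}
Suppose that $h+k\le(1-\alpha)m$ and $k+\lceil\sqrt{km}\,\rceil<i<m$. Consider any competitor and any history $A$ at position $i$ with $|A|<k$, and put $b=k-|A\cap\{1,\ldots,h\}|$.
\begin{itemize}
\item[(i)] If $h=k$, then
\[
\widehat\alpha_i(b)\ge\Big(1-\frac{\log b}{b}-3\sqrt{\frac{k}{m-i}}\,\Big)\,\overline\alpha_i(A).
\]
\item[(ii)] If $h=k+\lceil\sqrt{km}\,\rceil$, and the competitor's critical values depend only on the position and the number of rejections so far, then
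\[
\widehat\alpha_i(b)\ge\Big(1-4\sqrt{\frac{k}{m-i}}\,\Big)\,\overline\alpha_i(A).
\]
\end{itemize}
\end{corollary}

Proof. Put $\varepsilon=\sqrt{k/(m-i)}$. Since $G_b\le k$, Theorem \ref{MAIN}(iii) gives $\widehat\alpha_i(b)\ge(1-2\varepsilon)G_b\ao{i}$. Also $n/m\ge1-\varepsilon$. For (i), use $G_b\ge b-\log b$ and Theorem \ref{OPT}(ii). For (ii), the competitor has the same critical value at the history $\{1,\ldots,|A|\}$, so
\[
\overline\alpha_i(A)\le\frac mn(k-|A|)\,\ao{i}\le\frac mn\,b\,\ao{i}.
\]
It remains to note that $G_b\ge b(1-1/\sqrt{km})\ge b(1-\varepsilon)$. \qed

\vskip 5pt
Finally, a method that keeps its critical values after late acceptances, as ours does, cannot approach the factor $k$ faster than at the square-root rate. The proof is in the Appendix.

\begin{proposition}\label{RATE}
Let $u>k\ge2$, $Y=m-u+1$ and $L=\lceil\sqrt{(k-1)Y}\,\rceil$, and suppose that $Y-k+1>\alpha n$. If an adaptive method controls the FDR at level $\alpha$ under arbitrary dependence, and $\alpha_i(A)\ge\theta k\,\ao{\min(i,u+L)}$ for all $i\ge u$ and all histories with no acceptance before $u$, then
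\[
\theta\le\frac{1-(k-1)/L}{1-(k-1)/Y}.
\]
\end{proposition}

As $Y/k\to\infty$, this bound is $1-(1+o(1))\sqrt{(k-1)/Y}$. The two-stage method with $h=k+\lceil\sqrt{km}\,\rceil<u$ attains $\theta=1-O(\sqrt{k/Y})$.

\section{A Procedure for Streams of Unknown Length}

When $m$ is not known, the critical values must be free of $m$ and must control the FDR for every $m$. As $m\to\infty$, (\ref{OLD}) becomes the constant $\alpha/k$ of Hommel and Kropf, so that it offers nothing beyond FWER control. In this setting there is a simple improvement that takes full effect from position $k+1$ and is exactly unimprovable.

\begin{theorem}\label{STREAM}
Let $k\ge2$. Consider the method with $k$ acceptances whose critical value at position $i$, after $a$ acceptances, is
\[
\alpha_i(a)=\frac{\alpha}{k}\quad(i\le k),\qquad
\alpha_i(a)=\frac{(k-a+1)\alpha}{2k}\quad(i>k).
\]
\begin{itemize}
\item[(i)] It controls the FDR at level $\alpha$ under arbitrary dependence for every $m$.
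\item[(ii)] Suppose that $\alpha(k+3)<4$. If a regular method with critical values $\alpha_i'(a)\ge\alpha_i(a)$, $0\le a<\min(i,k)$, also has property (i), then $\alpha_i'(a)=\alpha_i(a)$ for all $i$ and $a$.
\end{itemize}
\end{theorem}

For $\alpha=0.05$, part (ii) covers all $k\le76$. Put $\beta_0=0$, and for $1\le\ell\le k$ put $\beta_\ell=(\ell+1)\alpha/(2k)$ and $\Delta_\ell=\beta_\ell-\beta_{\ell-1}$. After position $k$, the critical value is $\beta_\ell$ when $\ell$ acceptances are unused. Both parts rest on the identity
\begin{equation}\label{ID}
\sum_{\ell=1}^K\Delta_\ell\Big(1+\sum_{s=\ell+1}^K\frac1s\Big)=\beta_K+\sum_{s=2}^K\frac{\beta_{s-1}}{s}=\frac{K\alpha}{k},\qquad 1\le K\le k .
\end{equation}

Proof of (i). Let $k-K$ of the first $k$ hypotheses be true. The probability that one of these is rejected is at most $(k-K)\alpha/k$. If $K=0$, this completes the proof by Lemma \ref{BASIC}(iii). Otherwise let $u_1<u_2<\cdots$ be the elements of $I_0$ that exceed $k$. Put $\omega(s)=1/\min(s,K)$ for $1\le s\le2K$ and $\omega(s)=0$ for $s>2K$. For $p\le\beta_K$, let $f_j(p)=\omega(j+\ell)$, where $\ell\ge1$ is the least index with $p\le\beta_\ell$. For $p>\beta_K$, let $f_j(p)=0$. Each $f_j$ is non-increasing, so (\ref{UNIF}) and (\ref{ID}) give
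\[
E\Big(\sum_jf_j(P_{u_j})\Big)\le\sum_{\ell=1}^K\Delta_\ell\sum_{j\ge1}\omega(j+\ell)=\frac{K\alpha}{k}.
\]

It remains to show that $Q\le\sum_jf_j(P_{u_j})$ when $V>0$ and no true null hypothesis among the first $k$ is rejected. Let $v\le\min(V,K)$, and suppose that the $v$th false rejection occurs at $u_j$, after $k-\ell$ acceptances. By then $(k-K)+(j-v)$ true null hypotheses have been accepted. Hence $\ell\le K$ and $j+\ell\le K+v\le2K$. Moreover $R\ge u_j-(k-\ell)\ge j+\ell$. Since $P_{u_j}\le\beta_\ell$, we obtain
\[
f_j(P_{u_j})\ge\omega(j+\ell)\ge1/\min(R,K).
\]
Summing over $v$ gives $\sum_jf_j(P_{u_j})\ge\min(V,K)/\min(R,K)\ge V/R$.

Part (ii) is proved in the Appendix. \qed

\section{Concluding Remarks}

Under arbitrary dependence, the constants of Lynch et al.\ are essentially unimprovable as constants, but the factor $1/k$ in them is needed only when the acceptances are used up early. The two-stage method recovers the optimal limiting factor when they are not, and it never loses a rejection.

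Validity and domination hold for every $m$ and $k$, as does Theorem \ref{CONST}. The optimality of the two-stage method is asymptotic. It concerns positions with $i-k$ at least of order $\sqrt{km}$ and with $m-i$ large compared with $k$, and we do not claim that the critical values (\ref{XI}) are unimprovable for a given $m$. An explicit rule for known $m$ that dominates (\ref{OLD}) and is exactly unimprovable in the sense of Theorem \ref{STREAM}(ii) remains to be found. We also leave open the optimal rules for streams when $\alpha(k+3)\ge4$.

\appendix
\section*{Appendix}
\setcounter{section}{1}

The configurations below place false rejections on disjoint events, a standard device under arbitrary dependence (see, for example, Guo and Rao, 2008). They also use a final block of equal true null $p$-values, as Lynch et al.\ did for $k=1$. Any $p$-value that is not specified, on a listed event or off all of them, equals one.

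\subsection{Proof of Lemma \ref{LFC}}

Let $I_0=A\cup\{i,\ldots,m\}$. Take disjoint events $E_0$, of probability $t$, and $E_j$, $j\in A'$, each of probability $\alpha/k$. This is possible because $t\le\kappa$.

On $E_0$, let the false null $p$-values be zero and let $P_i=\cdots=P_m=t$. The history at position $i$ is then $A$, all later hypotheses are rejected, and $Q=(m-i+1)/(m-|A|)$.

On $E_j$, let $P_j=\alpha/k$, and let exactly $\rho_j-1$ of the false null hypotheses preceding $H_j$ have $p$-value zero. There are enough of them, since $j\in A$ and $|A|<k$. Fewer than $k$ of the $p$-values before position $j$ are non-zero, so $H_j$ is reached and rejected. Let $j'=\max(j,k)+1$. A false null hypothesis with $p$-value one at a position up to $j'$ is not rejected, by the assumption on the critical values. If there is a false null hypothesis beyond $j'$, then $j'<i$. In that case the $k$ hypotheses with $p$-value one up to position $j'$ are all accepted, and testing stops there. Thus at most $\rho_j-1$ false null hypotheses are rejected, and $Q\ge1/\rho_j$.

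Each true null $p$-value takes at most one value below one, with probability equal to that value, so (\ref{UNIF}) holds. Adding the contributions of the events proves the lemma. \qed

\subsection{Proof of Lemma \ref{CALC}}

The function minimized in (\ref{DMIN}) is convex in $z$, with derivative $gy/(G-gz)^2-1/z^2$. At $z=1$ the derivative equals $gy-1$. So the minimum is at $z=1$ if $gy\le1$, and otherwise at $z=G/(g+\sqrt{gy})<1$. In both cases it is at $t(y)$, which is continuous and non-increasing.

If $gy\le1$, then $B(y)=1$ and $\sigma(y)=y$. If $gy>1$, then
\[
\sigma(y)=\frac{y+\sqrt{gy}}{G},\qquad\frac1{t(y)}=\frac{g+\sqrt{gy}}{G}\le\frac{G+\sqrt{Gy}}{G}=\frac1{\tau(y,G)} .
\]
This proves (\ref{DMIN}) and $t\ge\tau$. It also shows that the continuous function $\sigma$ is increasing. Finally, $B$ is non-decreasing and at least one, so $\sigma(y+1)\le(y+1)/B(y)\le\sigma(y)+1$. \qed

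\subsection{Proof of Theorem \ref{MAIN} (ii) and (iii)}

Write $G=G_b$, $y=m-i$, $d=i-k$ and $s=\sqrt{y/G}$. Then $n=1+d+y$, $\gamma_i=(y+1)/n$ and $\tau(y,G)=1/(1+s)$.

(ii) Since $y$ is an integer, $s\le y$, so the first term in (\ref{XI}) is at least $1+d/(1+y)=1/\gamma_i$. Taking $z=1$ in (\ref{DMIN}) gives $D\le y+1$, so the second term is also at least $1/\gamma_i$. Both inequalities are strict when $(G-1)y>1$. Consequently the two-stage method accepts $H_i$ only if $P_i>\ao{i}$. It therefore stops no earlier than the method with constants (\ref{OLD}), and makes all of that method's rejections.

(iii) The assumption says that $ds\ge y$. Hence $(1+s+d)(1+s)\ge1+d+ds\ge n$, and the first term in (\ref{XI}) is at least $n/(1+s)^2$. Taking $z=1/(1+s)$ in (\ref{DMIN}) gives
\[
D\le\frac{y}{G(1-z)}+\frac1z=(1+s)^2 ,
\]
so the same bound holds for the second term. Finally,
\[
\frac{n}{(1+s)^2}=\frac{Gn}{y}\Big(1+\frac1s\Big)^{-2}\ge\frac{G}{\gamma_i}\Big(1+\sqrt{G/y}\Big)^{-2}. \quad\qed
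\]

\subsection{Proof of Proposition \ref{RATE}}

We may assume that $\theta>0$. Since $Y\ge k$, we have $k\le L\le Y$. Put $t=\theta\alpha n/Y=\theta k\ao{u}$ and $t'=tL/(L-k+1)$. If $L<Y$, the inequality $L^2\ge(k-1)Y$ gives $t'\le\theta\alpha n/(Y-L)=\theta k\ao{u+L}$.

Let $H_1,\ldots,H_{u-1}$ be false, with $p$-values zero, and let the rest be true. On an event of probability $\min(t',1)$, choose $L-k+1$ of the positions $u,\ldots,u+L-1$ uniformly at random and give them the $p$-value $\min(t,1)$. On the same event, give all positions from $u+L$ onward the $p$-value $\min(t',1)$. Then (\ref{UNIF}) holds. On this event at most $k-1$ hypotheses are accepted, so
\[
\alpha\ge\FDR\ge\min(t',1)\,\frac{Y-k+1}{n}.
\]
As $Y-k+1>\alpha n$, the minimum equals $t'$. Solving for $\theta$ gives the bound. \qed

\subsection{Proof of Theorem \ref{STREAM} (ii)}

All the $\alpha_i'(a)$ are less than one, by the argument that opens the proof of Theorem \ref{OPT}, applied with large $m$ at the first position where this fails. So a $p$-value equal to one is never rejected.

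\emph{A configuration that exhausts the level.} Fix $1\le K\le k$ and $u\ge k+K$. Let the true null hypotheses be any $k-K$ of the first $k$, together with $H_{k+1},\ldots,H_{k+K-1}$ and $H_u,\ldots,H_m$. Take the following disjoint events. The stated values of $Q$ refer to the method with critical values $\alpha'$.
\begin{itemize}
\item[(a)] For each true $H_j$ with $j\le k$, an event of probability $\alpha/k$ on which $P_j=\alpha/k$. Here $Q=1$.
\item[(b)] For $j,\ell\ge1$ with $j+\ell\le K$, an event of probability $\Delta_\ell$ on which $P_{k+j}=\beta_\ell$, and $j+\ell-1$ of the $K$ false null hypotheses among the first $k$ have $p$-value zero. Exactly $k-\ell$ acceptances precede $H_{k+j}$, so it is rejected and $Q=1/(j+\ell)$.
\item[(c)] For $1\le\ell\le K$, an event of probability $\Delta_\ell$ on which all false null $p$-values are zero, and all true null $p$-values beyond position $k+K-\ell$ equal $\beta_\ell$. There are exactly $k-\ell$ acceptances, and $Q\ge(m-u+1)/m$.
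\end{itemize}
The total probability of these events is
\[
\frac{(k-K)\alpha}{k}+\sum_{s=1}^K\beta_s\le\sum_{s=1}^k\beta_s=\frac{\alpha(k+3)}{4}<1 .
\]
For $1\le j<K$, $P_{k+j}$ equals $\beta_\ell$ with probability $\Delta_\ell$: in (b) if $\ell\le K-j$, and in (c) if $K-j<\ell\le K$. Each of $P_u,\ldots,P_m$ has this same distribution. Hence (\ref{UNIF}) holds. By (\ref{ID}), the FDR tends to $\alpha$ as $m\to\infty$.

Now suppose that $\alpha_i'(a)>\alpha_i(a)$. Choose $\eta>0$ no larger than this difference, than $\alpha/(2k)$, or than $1-\alpha(k+3)/4$.

\emph{The case $i\le k$.} Take $K=k-1$ and $u=k+K$, with $H_i$ the only true null hypothesis among the first $k$. Add a disjoint event of probability $\eta$ on which $i-1-a$ of the first $i-1$ $p$-values are zero and $P_i=\alpha/k+\eta$. Condition (\ref{UNIF}) still holds. On the new event $H_i$ is rejected and $Q\ge1/k$, so the limiting FDR is at least $\alpha+\eta/k$.

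\emph{The case $i>k$.} Take $K=k-a$ and $u=\max(i,k+K)$. Reduce by $\eta$ the probability of each of the $K-1$ events in (b) with $j+\ell=K$. This lowers the FDR by $(K-1)\eta/K$. Add a disjoint event of probability $\eta$ on which all false null $p$-values are zero, $P_{k+j}=\beta_{K-j}$ for $1\le j<K$, and $P_u=\cdots=P_m=\beta_K+\eta$. The distributions of the $P_{k+j}$ are unchanged, and (\ref{UNIF}) still holds. On the new event, $a$ acceptances occur among the first $k$ tests, and all later hypotheses are rejected, those from position $u$ onward by regularity. So $Q\to1$ on this event, and the limiting FDR is $\alpha+\eta/K$.

In both cases the FDR exceeds $\alpha$ for large $m$, which is a contradiction. \qed

\end{document}
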